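# Lévy measures of Dirichlet-to-Neumann maps: a short proof by barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillen, Kitagawa and Schwab represented the Dirichlet-to-Neumann maps of linear and fully nonlinear elliptic equations by Lévy operators and estimated their Lévy measures. We prove both of their main theorems, including the representation formulas, from the comparison principle, Harnack's inequality and standard regularity estimates. We use no Green function, harmonic measure or general min-max theorem. Their two supplementary theorems also follow, with $C^3$ in place of $C^5$ for the Hölder continuity of the drift.

## 1. The theorems

Let $N=n+1\ge2$, and let $\Omega\subset\mathbb R^N$ be a bounded connected open set with $C^3$ boundary $\Gamma$. Write $\nu$ for the inward normal, $\sigma$ for surface measure, $d$ for geodesic distance and $B_r(x)$ for geodesic balls. Let $r_0>0$ be at most the injectivity radius of $\Gamma$. We consider three equations:

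- **(Div)** $LU=\operatorname{div}(A\nabla U)=0$;
- **(Nondiv)** $LU=\operatorname{tr}(AD^2U)=0$;
- **(Nonlin)** $F(D^2U,y)=0$.

Here $A\in C^\alpha(\overline\Omega)$, $0<\alpha<1$, has ellipticity constants $\lambda,\Lambda$. The function $F$ is Hölder continuous in $y$, as in [GKS], and
$$\mathcal M^-(P-Q)\le F(P,y)-F(Q,y)\le\mathcal M^+(P-Q),$$
where $\mathcal M^\pm$ are the Pucci operators with constants $\lambda,\Lambda$.

Put $X=\bigcup_{0<\gamma<1}C^{1,\gamma}(\Gamma)$. For $\phi\in X$, let $U_\phi$ be the solution with boundary values $\phi$, and set $\mathcal I\phi=\partial_\nu U_\phi$. In case (Nonlin), solutions are viscosity solutions and the comparison principle is part of the setting, as in [GKS]. We need only that $U_\phi$ lies below every continuous supersolution with the same boundary values.

A constant is *universal* if it depends only on:

- $n,\lambda,\Lambda$ and $\operatorname{diam}\Omega$;
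- the $C^{1,\alpha}$ character of $\Gamma$ in case (Div), and its $C^2$ character otherwise;
- $\alpha$ and $\|A\|_{C^\alpha}$ in the linear cases.

For a tangent field $b$ and measures $\mu(x,\cdot)$ on $\Gamma\setminus\{x\}$, define
$$\mathcal L_{b,\mu}\phi(x)=b(x)\cdot\nabla\phi(x)+\int\Big[\phi(h)-\phi(x)-\mathbf 1_{B_{r_0}(x)}(h)\,\nabla\phi(x)\cdot\exp_x^{-1}h\Big]\mu(x,dh),$$
where $\nabla\phi$ is the tangential gradient.

**Theorem A** ([GKS, Theorem 1.1]). *In the linear cases, $\mathcal I=\mathcal L_{b,\mu}$ on $X$, where $|b|\le C$, $\mu(x,dh)=K(x,h)\sigma(dh)$, and*
$$c\,|x-h|^{-n-1}\le K(x,h)\le C\,|x-h|^{-n-1}\qquad\text{for all }x\ne h.$$

**Theorem B** ([GKS, Theorem 1.5]). *In case (Nonlin), for all $\phi\in X$ and $x\in\Gamma$,*
$$\mathcal I\phi(x)=\min_i\max_j\big\{f^{ij}(x)+\mathcal L_{b^j,\mu^j}\phi(x)\big\}.$$
*The functions $f^{ij}$ and $\mathcal L_{b^j,\mu^j}\phi$ are Hölder continuous, and $|b^j|\le C$. Each $\mu=\mu^j$ satisfies*
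$$c/r\le\mu\big(x,B_{2r}(x)\setminus B_r(x)\big)\le C/r\qquad(0<r\le R),\tag{1}$$
$$\mu(x,B_r(h))\ge c\,r^\eta d(x,h)^{-\eta-1}\qquad(0<10r<d(x,h)<R).\tag{2}$$

The positive constants $c,C,R,\eta$ are universal, except that the drift bounds also depend on $r_0$. If $\Gamma$ is connected, $|x-h|$ is comparable to $d(x,h)$, the distance used in [GKS]. The Euclidean form of Theorem A also covers disconnected boundaries. The zeroth-order coefficients allowed in [GKS] are zero here.

### Previous work

The Lévy form of linear operators with a maximum principle is due to Courrège and to Bony–Courrège–Priouret [BCP]. Hsu [Hs] treated the Dirichlet-to-Neumann map of the Laplacian.

The only earlier proof of Theorems A and B that I know is in [GKS]. It has three parts.

- The representation is imported from the min-max theorem of Guillen and Schwab [GS2], proved by discretization and Whitney extension on manifolds.
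- Theorem A rests on two-sided Green function estimates (Grüter–Widman, Zhao, Hueber–Sieveking, Cho) and on comparisons of Green functions with harmonic measure (Caffarelli–Fabes–Mortola–Salsa, Kenig).
- Theorem B uses a blow-up argument for (1). For (2), it approximates Pucci's equation by linear equations and estimates their Green functions.

Guillen and Schwab later gave a shorter proof of a pointwise min-max formula in Euclidean space [GS3], while still using Whitney extension for continuous dependence on $x$. For symmetric diffusions on much rougher domains, Kajino–Murugan [KM] and Cao–Chen [CaCh] estimate the jump kernel through Dirichlet forms. Their setting does not include (Nondiv) or (Nonlin).

### What is new

The contribution is the proof, which makes three simplifications.

1. The Dirichlet-to-Neumann map of $\mathcal M^+$ is sublinear, so the min-max formula is a Hahn–Banach argument.
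2. Estimates (1) and (2) follow by applying the gradient estimate, Harnack's inequality and Hopf's lemma directly to the extension of one bump function.
3. In $L$-harmonic coordinates the two linear equations have the same form. One explicit pair of barriers then replaces all the Green function theory.

As by-products, the operators in Theorem B depend only on $\Omega,\lambda,\Lambda$, and the drift in Theorem A is Hölder continuous for $C^3$ boundaries.

The individual devices are known. Lemma 2 follows Courrège's argument. Lemma 3 adapts the proof of Hahn–Banach by minimal sublinear functionals (see [Si]). Inequality (10) appears in [GS1], and [GKS] also obtain $\eta$ from a Harnack chain. Boundary harmonic coordinates are standard in geometry (see [AKKLT]). Correcting a Poisson kernel to obtain barriers goes back to Serrin [Se].

## 2. Standard facts and the key estimate

Write $\rho(y)=\operatorname{dist}(y,\Gamma)$ and $x^s=x+s\nu(x)$. Let $\Omega(x,s)$ and $\Gamma(x,s)$ be the parts of $\Omega$ and $\Gamma$ where $|y-x|<s$, and let $S(x,s)=\{y\in\Omega:|y-x|=s\}$. The symbol $\asymp$ denotes two-sided bounds with universal constants. In case (Nonlin) the Hölder exponent of $F$ plays no role, and we read $\alpha=1/2$ below.

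We use a small universal radius $s_0$, which we decrease finitely many times. At scales $s\le s_0$, the boundary is a graph of small slope. In particular,
$$\rho(x^s)\ge s/2,\qquad \Gamma(x,s/2)\subset B_s(x)\subset\Gamma(x,s),\qquad\sigma(\Gamma(x,s))\asymp s^n.$$

The *model equation* is $Lu=0$ in the linear cases and $\mathcal M^-(D^2u)=0$ in case (Nonlin). Let $H_\phi$ be its solution with boundary values $\phi$. We quote three facts.

**(E) Existence and comparison.** The Dirichlet problem with continuous data is solvable for $L$ and $\mathcal M^\pm$ in $\Omega$, and for $L$ in $\Omega(x,s)$. The comparison principle holds on open subsets. Except in case (Div), solutions are $C^2$ in the interior. See [GT, Chapters 3, 6, 8], [CKLS] and [CC, Chapter 6].

**(H) Harnack's inequality.** If $u\ge0$ solves the model equation in $\Omega$ and $|y-z|\le k\min(\rho(y),\rho(z))$, then $u(y)\le C_ku(z)$. This is the interior inequality ([GT, Theorem 8.20], [CC, Theorem 4.3]) along a chain of boundedly many balls.

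**(G) Boundary gradient estimate.** Let $x\in\Gamma$ and $s\le s_0$. Let $u\in C(\overline{\Omega(x,s)})$ have values $g\in C^{1,\gamma}$ on $\Gamma(x,s)$, and put
$$W=\sup|u|+s\sup|\nabla g|+s^{1+\gamma}[\nabla g]_\gamma.$$
If $Lu=0$, or if $\mathcal M^-(D^2u)\le0\le\mathcal M^+(D^2u)$, then
$$|u(y)-u(x)|\le CW|y-x|/s\ \text{ in }\Omega(x,s),\qquad[\partial_\nu u]_{\beta;\Gamma(x,s/2)}\le CWs^{-1-\beta}.$$
If $Lu=0$, then also $s\sup|\nabla u|+s^{1+\beta}[\nabla u]_\beta\le CW$ on $\Omega(x,s/2)$.

In case (Div), one may allow $Lu=\operatorname{div}\mathbf f$ by adding $s\sup|\mathbf f|+s^{1+\alpha}[\mathbf f]_\alpha$ to $W$. The maximum principle then reads $\sup|u|\le\sup_{\partial\Omega(x,s)}|u|+Cs\sup|\mathbf f|$.

For (Div), see [GT, Theorem 8.16 and Corollary 8.36]. The other cases are Krylov's estimate in the form [SS, Theorem 1.1], combined with interior Schauder estimates when $Lu=0$. These results also show that $\mathcal I\phi$ exists and is Hölder continuous. The constants $C$ and $\beta=\beta(\gamma)\in(0,\gamma]$ depend on $\gamma$. Unless stated otherwise, $\gamma=\alpha$.

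Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\phi_{h,r}(y)=\chi(|y-h|/r)$. Everything rests on the following estimate, proved in Section 4.

**Proposition 1.** *Let $x,h\in\Gamma$, $0<r\le s_0$ and $U=H_{\phi_{h,r}}$. Then, with universal constants:*

*(a) $|\partial_\nu U(h)|\le C/r$.*

*(b) $\partial_\nu U(x)\ge c\,r^\eta|x-h|^{-\eta-1}$ if $r\le|x-h|\le s_0$.*

*(c) In the linear cases, $\partial_\nu U(x)\asymp r^n|x-h|^{-n-1}$ if $r\le c_0|x-h|$.*

## 3. Proof of the theorems

Call a linear map $J:X\to C(\Gamma)$ *admissible* if $J\phi\ge\partial_\nu H_\phi$ for every $\phi\in X$.

**Lemma 2.** *Every admissible $J$ equals some $\mathcal L_{b,\mu}$, where $|b|\le C$ and $\mu$ satisfies (1) and (2).*

*Proof.* Fix $x$ and write $\ell(\phi)=J\phi(x)$. Admissibility for $\pm1$ gives $\ell(1)=0$. If $\phi\ge0$ and $\phi(x)=0$, then $H_\phi$ has a minimum at $x$, so $\ell(\phi)\ge0$.

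*The measure.* By Riesz's theorem there is a Radon measure $\mu$ on $\Gamma\setminus\{x\}$ such that $\ell(\psi)=\int\psi\,d\mu$ for all $\psi\in X$ vanishing near $x$.

This identity extends to every $\psi\in X$ with $\psi(x)=0$ and $\nabla\psi(x)=0$. Indeed, choose a small $\gamma>0$ with $|\psi(h)|\le C_\psi|h-x|^{1+2\gamma}$, and let $q(h)=|h-x|^{1+\gamma}$, which lies in $X$. Positivity gives
$$\int(1-\phi_{x,r})q\,d\mu\le\ell(q),\qquad|\ell(\phi_{x,r}\psi)|\le C_\psi r^\gamma\ell(q).$$
Thus $q\in L^1(\mu)$, and we may let $r\to0$ in $\ell(\psi)=\ell(\phi_{x,r}\psi)+\int(1-\phi_{x,r})\psi\,d\mu$.

Apply this to the Taylor remainder of $\phi\in X$. With $\ell$ acting componentwise on the inclusion $\mathrm{id}:\Gamma\to\mathbb R^N$, we get
$$\ell(\phi)=\ell(\mathrm{id})\cdot\nabla\phi(x)+\int\big[\phi(h)-\phi(x)-\nabla\phi(x)\cdot(h-x)\big]\mu(dh).\tag{3}$$

*Its size.* By admissibility and Proposition 1(a), for $r\le s_0$,
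$$\mu(\Gamma\setminus\Gamma(x,r))\le\ell(1-\phi_{x,r})=-\ell(\phi_{x,r})\le C/r.\tag{4}$$
This gives the upper bound in (1). If $10r<d(x,h)\le s_0$, Proposition 1(b) gives
$$\mu(B_r(h))\ge\ell(\phi_{h,r/2})\ge c\,r^\eta d(x,h)^{-\eta-1},$$
which is (2). For $r\le R:=s_0/2$, the ring in (1) contains a ball $B_{r/10}(h)$ with $d(x,h)=3r/2$. Applying the last estimate to this ball gives the lower bound in (1).

*The drift.* Put $E(x,h)=h-x-\mathbf 1_{B_{r_0}(x)}(h)\exp_x^{-1}h$. Since geodesics have bounded curvature,
$$|E(x,h)|\le C|x-h|^{1+\alpha}.\tag{5}$$
Summing (4) over dyadic rings gives
$$\int_{\Gamma(x,\delta)}|x-h|^{1+\alpha}\mu(dh)\le C\delta^\alpha\qquad(\delta>0).\tag{6}$$
Hence (3) says that $\ell(\phi)=\mathcal L_{b,\mu}\phi(x)$, where
$$b(x)=\ell(\mathrm{id})-\int E(x,h)\,\mu(dh).\tag{7}$$
Admissibility for the coordinate functions and their negatives, together with (G), bounds $\ell(\mathrm{id})$. So $|b|\le C$. Finally, (3) for $\phi(h)=\nu(x)\cdot(h-x)$ gives $b(x)\cdot\nu(x)=0$. ∎

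*The constant in (5)* depends only on $r_0$ and the $C^{1,\alpha}$ character of $\Gamma$, as required in case (Div). To see this, lift a segment from the tangent plane to get $d(x,h)\le|x-h|(1+C|x-h|^{2\alpha})$ for nearby points. Let $\xi$ be a unit-speed minimizing geodesic from $x$, and put $v(t)=(\xi(t)-x)/t$. Then $|v(t)|\ge1-Ct^{2\alpha}$. The vectors $v(t/2)$ and $2v(t)-v(t/2)$ have length at most $1$, so the parallelogram law gives
$$|v(t)-v(t/2)|^2\le1-|v(t)|^2\le Ct^{2\alpha}.$$
Dyadic summation yields $|v(t)-\xi'(0)|\le Ct^\alpha$. This is (5) for $d(x,h)<\min(s_0,r_0)$. For other $h$, use $|E|\le|x-h|+r_0$.

### Proof of Theorem A

The map $\mathcal I$ is itself admissible, so Lemma 2 applies. For $h\ne x$ and small $r$, Proposition 1(c) says that
$$\int\phi_{h,r}\,d\mu(x,\cdot)\asymp r^n|x-h|^{-n-1}.$$
Since $\phi_{h,r}\le\mathbf 1_{\Gamma(h,r)}\le\phi_{h,2r}$ on $\Gamma$, it follows that
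$$\frac{\mu(x,\Gamma(h,r))}{\sigma(\Gamma(h,r))}\asymp|x-h|^{-n-1}$$
for all small $r$. Define $K(x,h)$ as the upper limit of this ratio as $r\to0$. It is finite at every $h\ne x$. By differentiation of measures [Ma, Theorem 2.12], $\mu(x,\cdot)$ is therefore absolutely continuous, with density $K(x,\cdot)$. ∎

### Proof of Theorem B

The function $V_\phi=-H_{-\phi}$ solves $\mathcal M^+(D^2V_\phi)=0$ with boundary values $\phi$. Put $M(\phi)=\partial_\nu V_\phi$. Since $\mathcal M^+$ is sublinear, comparison gives $V_{\phi+\psi}\le V_\phi+V_\psi$ and $V_{t\phi}=tV_\phi$ for $t\ge0$. So $M$ is sublinear at each point of $\Gamma$. By (G) applied to $V_\phi-V_\psi$, the map $p=M$ satisfies
$$\|p(\phi)-p(\psi)\|_{C^{\beta(\gamma)}}\le C_\gamma\|\phi-\psi\|_{C^{1,\gamma}}\qquad(0<\gamma<1).\tag{8}$$

Let $\mathcal S$ be the set of sublinear maps $p:X\to C(\Gamma)$ that satisfy $p\le M$ and (8), with these same constants. Let $\mathcal J$ be the set of its linear members. The next lemma is the Hahn–Banach theorem. We include the proof to show that it preserves (8).

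**Lemma 3.** *For every $w\in X$ there is $J\in\mathcal J$ with $Jw=M(w)$. Hence*
$$M(w)=\max_{J\in\mathcal J}Jw.\tag{9}$$

*Proof.* The set $\mathcal S$ is pointwise bounded and closed under pointwise limits of nets. It therefore contains the infimum of each chain. By Zorn's lemma, every member lies above a minimal member.

For $p\in\mathcal S$ and $w\in X$, define
$$p_w(\phi)=\lim_{t\to\infty}\big[p(\phi+tw)-tp(w)\big].$$
The bracket is nonincreasing in $t\ge0$ and is at least $-p(-\phi)$, so the limit exists. It inherits sublinearity and (8) from $p$. Thus
$$p_w\in\mathcal S,\qquad p_w\le p,\qquad p_w(-w)=-p(w).$$
Take a minimal $J\le M_w$. Minimality gives $J_\phi=J$, and hence $J(-\phi)=-J(\phi)$, for every $\phi$. An odd sublinear map is linear. Finally,
$$M(w)\ge Jw=-J(-w)\ge-M_w(-w)=M(w).\qquad∎$$

Let $\phi,\psi\in X$. Since $V_{\phi-\psi}$ is $C^2$, ellipticity shows directly that $U_\psi+V_{\phi-\psi}$ is a viscosity supersolution for $F$. Its boundary values are $\phi$, so it lies above $U_\phi$. Taking normal derivatives,
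$$\mathcal I\phi\le\mathcal I\psi+M(\phi-\psi),\tag{10}$$
with equality for $\psi=\phi$. By (9),
$$\mathcal I\phi(x)=\min_{\psi\in X}\max_{J\in\mathcal J}\big\{(\mathcal I\psi-J\psi)(x)+J\phi(x)\big\}.$$
Every $J\in\mathcal J$ is admissible, since $J\phi\ge-M(-\phi)=\partial_\nu H_\phi$. Lemma 2 gives its Lévy form and all the bounds. The functions $J\phi$ and $\mathcal I\psi-J\psi$ are Hölder continuous by (8) and (G). ∎

## 4. Proof of Proposition 1

### Coordinates and barriers

**Lemma 4 (harmonic coordinates).** *In the linear cases, each $h\in\Gamma$ admits a map $Y\in C^1(\overline{\Omega(h,s_0)};\mathbb R^N)$ with*
$$LY=0,\qquad|Y(y)|\asymp|y-h|,\qquad Y_N\asymp\rho.$$
*The symmetric part $a$ of $DY\,A\,DY^{T}$ satisfies $|a-I|\le C|Y|^\beta$. Wherever $\Psi$ is $C^2$,*
$$L(\Psi\circ Y)=\operatorname{tr}\big(a\,D^2\Psi(Y)\big).\tag{11}$$

*Proof.* Choose orthonormal coordinates with $h=0$ in which $\Omega$ is locally $\{y_N>\tau(y')\}$, where $\tau(0)=0$ and $\nabla\tau(0)=0$. Solve $LZ=0$ in $\Omega(0,s)$ with boundary values $(y',y_N-\tau(y'))$.

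Each $u=Z_k-y_k$ has boundary values $0$ or $-\tau$. It satisfies $Lu=0$ in case (Nondiv), and $Lu=\operatorname{div}((A(0)-A)e_k)$ in case (Div). By the maximum principle, $W\le Cs^{1+\alpha}$ in (G). Therefore
$$|DZ-I|\le Cs^\alpha,\qquad[DZ]_\beta\le C\qquad\text{on }\Omega(0,s/2).$$
Fix a universal $s$ with $Cs^\alpha\le\frac12$. Integrating vertically from $\Gamma$ gives, in $\Omega(0,s/8)$,
$$\big|Z(y)-(y',y_N-\tau(y'))\big|\le\tfrac12\big(y_N-\tau(y')\big).$$
So $|Z|\asymp|y|$ and $Z_N\asymp\rho$ there. Decrease $s_0$ to $s/8$.

By Cholesky factorization, there is an upper triangular matrix $T$ with positive diagonal such that $Y=TZ$ has $a(0)=I$. Both $T$ and $T^{-1}$ are universally bounded, and $Y_N=T_{NN}Z_N$. This proves the estimates.

Identity (11) is the chain rule, whose first-order terms vanish because $LY=0$. In case (Div) it holds weakly: for a test function $\zeta$, test $LY_k=0$ against the $C^1$ function $\zeta\,\partial_k\Psi(Y)$ and sum over $k$. ∎

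**Lemma 5 (Poisson barriers).** *In the linear cases there are functions $w_\pm$ on $\Omega(h,s_0)$, continuous on the closure except at $h$, with*
$$Lw_+\le0\le Lw_-,\qquad w_\pm(y)\asymp\rho(y)\,|y-h|^{-N}.$$

*Proof.* For $z_N>0$, put $\theta=z_N/|z|$ and
$$P=z_N|z|^{-N},\qquad Q=z_N|z|^{\beta-N}-\tfrac\beta4\,z_N^2|z|^{\beta-N-1}.$$
Then $0\le Q\le|z|^\beta P$. The identity
$$\Delta(z_N^m|z|^p)=m(m-1)z_N^{m-2}|z|^p+p(p+N-2+2m)z_N^m|z|^{p-2}$$
gives $\Delta P=0$ and
$$\Delta Q=-\beta|z|^{\beta-N-1}\Big[\tfrac12+(N-\beta)\theta-\tfrac14(1+\beta)(N+1-\beta)\theta^2\Big].$$
The bracket is at least $\frac12$, since $\theta\le1$, $1+\beta\le2$ and $N+1-\beta\le2(N-\beta)$. By Lemma 4 and homogeneity,
$$|L(P\circ Y)|\le C|Y|^{\beta-N-1},\qquad L(Q\circ Y)\le\big(-\tfrac\beta2+C|Y|^\beta\big)|Y|^{\beta-N-1}.$$
With this $C$, take $k=4C/\beta$, and decrease $s_0$ so that $k|Y|^\beta\le\frac12$. The last parenthesis is then at most $-\beta/4$. Hence $w_\pm=(P\pm kQ)\circ Y$ satisfy the differential inequalities. They lie between $\frac12P\circ Y$ and $\frac32P\circ Y$. ∎

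**Lemma 6 (Hopf's lemma).** *In all three cases, let $u=H_\phi\ge0$ vanish at $x\in\Gamma$. Then $\partial_\nu u(x)\ge c\,u(x^s)/s$ for $s\le s_0$.*

*Proof.* In the linear cases, let $Y$ be the map of Lemma 4 at $x$. In case (Nonlin), let $Y=y-x$, in orthonormal coordinates with last axis $\nu(x)$. In all cases,
$$|Y|\asymp|y-x|,\qquad|Y_N|\le C(\rho+|Y|^2),\qquad\partial_\nu Y_N(x)\ge c.$$
For a large universal $k$, the function
$$\Phi=sY_N+kY_N^2-|Y|^2$$
is a subsolution of the model equation. Indeed, $L\Phi=2ka_{NN}-2\operatorname{tr}a$ in the linear cases, and $\mathcal M^-(D^2\Phi)=2(k-1)\lambda-2n\Lambda$ in case (Nonlin).

If $s_0$ is small, then on $\overline{\Omega(x,s)}$,
$$\Phi\le Cs|Y_N|-|Y|^2\le Cs\rho-\tfrac12|Y|^2.$$
So $\Phi\le0$ on $\Gamma$. On $S(x,s)$ we have $\Phi\le Cs^2$, and $\Phi$ is positive only where $\rho\ge cs$. At such points $u\ge c\,u(x^s)$ by (H). Comparison gives $u\ge cs^{-2}u(x^s)\Phi$ in $\Omega(x,s)$. Both sides vanish at $x$, and $\partial_\nu\Phi(x)\ge cs$. ∎

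From now on $s_0$ is fixed.

### Parts (a) and (b)

We have $0\le U\le1$ and
$$|U(y)-\phi_{h,r}(y)|\le C\rho(y)/r\qquad(y\in\Omega).\tag{12}$$
This is trivial if $\rho(y)\ge r$. Otherwise, apply (G) at scale $r$ at a boundary point nearest to $y$, and use $|\nabla\phi_{h,r}|\le C/r$. Since $\phi_{h,r}=1$ near $h$, part (a) follows.

By (12), $U\ge\frac12$ on $\overline{\Omega(h,\kappa r)}$ for a universal $\kappa\in(0,\frac12)$. By (H), there is a universal $\eta>0$ with $U(h^t)\ge2^{-\eta}U(h^s)$ whenever $s\le t\le\min(2s,s_0)$. Iterating from height $\kappa r$ gives
$$U(h^s)\ge c(r/s)^\eta\qquad(r\le s\le s_0).$$
Take $s=|x-h|$. Since $U(x)=0$, Lemma 6 and (H) give
$$\partial_\nu U(x)\ge c\,U(x^s)/s\ge c\,U(h^s)/s.\tag{13}$$
This proves (b).

### Part (c)

We show that, for a universal $s_1\le s_0$ and all $r\le s\le s_1$,
$$U(h^s)\ge c(r/s)^n,\qquad U(y)\le Cr^n|y-h|^{-n}\quad(y\in\Omega).\tag{14}$$

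*Lower bound.* Choose a universal $C_0$ with $w_-\le C_0$ on $S(h,s_0)$. On $S(h,\kappa r)$ we have $w_-\le Cr^{-n}$ and $U\ge\frac12$. On $\Gamma$ between these spheres, $w_-=0$. Comparison in the region between the spheres gives
$$U\ge cr^n(w_--C_0).$$
Since $w_-(h^s)\ge cs^{-n}$, the first inequality in (14) holds if $s_1$ is small.

*Upper bound.* Assume $r\le s_0/4$, and let $m=\sup\{U(y):|y-h|\ge s_0/2\}$. Consider the region $r<|y-h|<s_0$ of $\Omega$.

- On $S(h,r)$, (12) gives $U\le C\rho/r\le Cr^nw_+$.
- On $S(h,s_0)$, we have $U\le Cm\rho\le CmY_N$. This is trivial where $\rho\ge s_0/4$. Elsewhere it follows from (G) at scale $s_0/4$ at a nearest boundary point.
- On the rest of the boundary, $U=0$.

Comparison gives, on the closure of this region,
$$U(y)\le C(r^nw_++mY_N)\le C_1\big(r^n|y-h|^{-n}+m|y-h|\big).\tag{15}$$
Choose $s_1\le\min(s_0/4,\,1/(2C_1))$ and let $r\le s_1$. The maximum principle outside $\Omega(h,s_1)$ and (15) give
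$$m\le\sup_{S(h,s_1)}U\le Cr^n+m/2.$$
Hence $m\le Cr^n$. Together with (15) and $U\le1$, this proves the second inequality in (14).

*Conclusion.* Put $c_0=\min(\frac12,s_1/\operatorname{diam}\Omega)$ and $s=c_0|x-h|$, and let $r\le s$. Then $U=0$ on $\Gamma(x,s)$, and $U\le C(r/s)^n$ on $\Omega(x,s)$ by (14). So (G) gives $\partial_\nu U(x)\le Cr^ns^{-n-1}$. Since $|x^s-h^s|\le Cs$, inequality (13) also holds for this $s$. With (14) it gives $\partial_\nu U(x)\ge cr^ns^{-n-1}$. ∎

This completes the proofs of Theorems A and B.

## 5. The two supplementary theorems

The following contains [GKS, Theorems 1.2 and 1.4]. The first assertion is proved essentially as there. The second is proved there for $C^5$ boundaries. Constants may now depend on $\Gamma$ and $r_0$.

**Corollary 7.** *In the linear cases, suppose the injectivity radius is at least $2r_0$. Let $\mu_\delta(x)$ be the restriction of $\mu(x,\cdot)$ to $\Gamma\setminus B_\delta(x)$. For small $\delta$,*
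$$\|\mu_\delta(x_1)-\mu_\delta(x_2)\|_{TV}\le C\delta^{-1-\beta}d(x_1,x_2)^\beta.\tag{16}$$
*Moreover, $b$ is Hölder continuous.*

*Proof.* Write $\varepsilon=d(x_1,x_2)$. Since $\Gamma$ is $C^3$, the exponential map is $C^1$, and $(x,h)\mapsto\exp_x^{-1}h$ is $C^1$ on $\{d<2r_0\}$. The symmetric difference of $B_t(x_1)$ and $B_t(x_2)$ lies in the shell $|d(x_2,\cdot)-t|\le\varepsilon$. Hence
$$\sigma\big(B_t(x_1)\,\triangle\,B_t(x_2)\big)\le Ct^{n-1}\varepsilon\qquad(8\varepsilon\le t\le r_0).\tag{17}$$

If $\varepsilon\ge\delta/8$, then (16) follows from (4). Otherwise, take $\psi\in X$ with $|\psi|\le1$, supported outside $\overline{B_\delta(x_1)}$. By (G),
$$\Big|\int\psi\,d\mu(x_1,\cdot)-\int\psi\,d\mu(x_2,\cdot)\Big|=|\mathcal I\psi(x_1)-\mathcal I\psi(x_2)|\le C\delta^{-1-\beta}\varepsilon^\beta.$$
This bounds the variation of $\mu(x_1,\cdot)-\mu(x_2,\cdot)$ outside $B_\delta(x_1)$, whose boundary is a null set. By (17) and Theorem A, replacing $B_\delta(x_1)$ by $B_\delta(x_2)$ for the second measure costs at most $C\varepsilon\delta^{-2}$. This proves (16).

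For the drift, use (7). The term $\mathcal I(\mathrm{id})$ is $C^\beta$. By (5) and (6), replacing $\mu$ by $\mu_\delta$ in the integral costs at most $C\delta^\alpha$. The function $E$ is bounded. For small $\varepsilon$, (17) and the regularity of $\exp^{-1}$ give $\|E(x_1,\cdot)-E(x_2,\cdot)\|_{L^1(\sigma)}\le C\varepsilon$. Since $\mu_\delta$ has density at most $C\delta^{-N}$, (16) yields
$$|b(x_1)-b(x_2)|\le C\big(\varepsilon^\beta+\delta^\alpha+\delta^{-1-\beta}\varepsilon^\beta+\delta^{-N}\varepsilon\big).$$
Taking $\delta=\varepsilon^{\beta/(2N)}$ shows that $b:\Gamma\to\mathbb R^N$ is Hölder continuous. Parallel transport along a geodesic of length $\varepsilon$ moves a unit vector by at most $C\varepsilon$, so $b$ is also Hölder continuous in the intrinsic sense of [GKS]. ∎
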